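\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sol}{\mathrm{SOL}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\title{Tight Streaming Bounds for Vertex Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-vertex-connectivity augmentation problem ($k$-VC-CAP) in one pass over a stream. A $k$-vertex-connected graph on $n$ vertices is held in memory, weighted links arrive in arbitrary order, and we must select a cheapest set of links that makes the graph $(k+1)$-vertex-connected. Constant approximations in near-linear space were known only for $k=1$ (ratio $3+\eps$) and $k=2$ (ratio $7+\eps$). We give a deterministic $(3+\eps)$-approximation for every $k$. It stores $O(\eps^{-1}nk\log n)$ links, whatever the range of the weights.

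We also prove matching lower bounds. Any ratio below $3$ requires $\Omega((n-k)^2)$ bits. For $k\le n/4$, any finite ratio requires $\Omega(nk)$ bits, even though the base graph is stored for free. So the vertex problem is harder than the edge problem in both respects, since the latter admits ratio $2+\eps$ in space independent of $k$. As in the earlier work on $k\le2$, the stored instance is solved exactly after the pass. In polynomial time we obtain ratio $12+\eps$.
\end{abstract}

\section{Introduction}
An instance of the weighted \emph{$k$-vertex-connectivity augmentation} problem ($k$-VC-CAP) consists of a $k$-vertex-connected graph $G=(V,E)$ on $n\ge k+2$ vertices and a set $L$ of candidate edges, called \emph{links}, with weights $w\colon L\to\{0,1,\dots,W\}$. We seek a lightest $F\subseteq L$ such that $G+F$ is $(k+1)$-vertex-connected. In other words, we want a network to survive one more node failure at the least cost. The problem is much less understood than its edge-connectivity counterpart. Even offline, a polynomial-time constant approximation for all $n$ and $k$ was found only recently, by Belgi and Nutov~\cite{BN26}.

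We consider the problem when the links form a stream that is too long to store. For edge connectivity, Jin, Kapralov, Mahabadi and Vakilian~\cite{JKMV24} showed that $O(\eps^{-1}n\log n)$ words suffice for ratio $2+\eps$, and that any ratio below $2$ needs $\Omega(n^2)$ bits. Their algorithm starts from the cactus representation of minimum edge cuts~\cite{DKL76}, which has no analogue for vertex cuts.

Chekuri, Jain, Mahabadi and Vakilian~\cite{CJMV25} then asked how well vertex-connectivity problems can be approximated in a stream. For $k$-VC-CAP in near-linear space they obtained ratio $3+\eps$ for $k=1$, and ratio $7+\eps$ for $k=2$ by means of SPQR trees. The case $k\ge3$ remained open. There, the best known guarantee comes from their general framework based on fault-tolerant spanners, and in $\tilde O(nk)$ space it is $O(\log n/\log\log n)$. The number of links stored by all these algorithms grows with $\log W$, and \cite{CJMV25} also raises the question of removing this dependence. We determine the optimal ratio and, up to logarithmic factors, the optimal space.

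\subsection{Our Computational Model}
We use the \emph{link arrival} model of~\cite{JKMV24,CJMV25}. The algorithm can read $G$ at any time and is not charged for storing it (see Remark~\ref{rem:G} for the case where it is). It sees each link once, in adversarial order, and outputs a solution at the end. A word has $O(\log(nW))$ bits, and we assume $k\ge1$ and $W\ge2$. The model restricts space and not time. We discuss running time in Section~\ref{sec:further}.

\subsection{Our Results}
Table~\ref{tab:results} compares our bounds with the previous ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
\toprule
\textbf{Connectivity} & \textbf{Approx.} & \textbf{Space} & \textbf{Notes}\\
\midrule
$k=1$ & $3+\eps$ & $\tilde O(n/\eps)$ & \cite{CJMV25}\\
$k=2$ & $7+\eps$ & $\tilde O(n/\eps)$ & \cite{CJMV25}\\
any $k$ & $O(t)$ & $\tilde O(k^{1-1/t}n^{1+1/t})$ & \cite{CJMV25} with \cite{BN26}\\
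\midrule
any $k$ & $3+\eps$ & $O(\eps^{-1}nk\log n)$ & Theorem~\ref{thm:main}\\
$k\le n-4$ & below $3$ & $\Omega((n-k)^2)$ bits & Theorem~\ref{thm:lb-ratio}\\
$k\le n/4$ & any finite & $\Omega(nk)$ bits & Theorem~\ref{thm:lb-space}\\
\bottomrule
\end{tabular}
\caption{One-pass bounds for weighted $k$-VC-CAP. Upper bounds count words, and $\tilde O$ hides factors of $\log n$ and $\log W$. The third row holds even if the edges of $G$ are interleaved with the links.}
\label{tab:results}
\end{table}

\paragraph{An algorithm for every $k$.}
Our main result is a deterministic one-pass $(3+\eps)$-approximation that stores $O(\eps^{-1}nk\log n)$ links. It assumes no relation between $n$ and $k$. For $k\ge3$ this is the first constant ratio in $\tilde O(nk)$ space, and for $k=2$ it improves on $7+\eps$. For all $k$, the bound on the number of stored links does not involve $W$.

\paragraph{Lower bounds.}
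The ratio $3$ is optimal for every $k$: to beat it, a randomized algorithm needs $\Omega((n-k)^2)$ bits. In particular, the ratio of~\cite{CJMV25} for $k=1$ cannot be improved. The factor $k$ in the space is also necessary. This does not follow from the size of the input graph, which is free.

\subsection{Our Techniques}
We build on two ideas from~\cite{JKMV24}. The first, which has its roots in~\cite{KT93,KV94}, is to split every link into two arcs and to discard \emph{dominated} arcs. On a rooted cycle, two arcs per vertex and weight class survive. The second is to treat much lighter links as free, to contract the super-nodes that they create, and to charge the space used at each weight scale to the merging of super-nodes. We carry out both steps without any representation of the minimum cuts.

\paragraph{Domination without a cactus.}
A root vertex is of little use here, because it may lie in the cut. We instead make an arc responsible for the cuts that have its start on their \emph{small} side, and we restrict attention to a subfamily of \emph{basic} sides. Fix a vertex $r$ and let a basic side grow from $r$. A vertex joins the cut at one side and leaves it at a larger one. All the cuts have size $k$, so joining and leaving obey flow conservation. Decomposing this flow shows that the arcs starting at $r$ form only $k$ chains under domination (Lemma~\ref{lem:chains}).

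\paragraph{Cuts with many components.}
The sides that are not basic come from \emph{shredders}, the minimum cuts that leave at least three components. For each shredder we keep a minimum spanning forest on its small components, as is done for cut vertices in the $k=1$ algorithm of~\cite{CJMV25}. A link is relevant to at most one such forest. So an optimal link pays for two arcs and at most one forest, which gives the ratio $3$.

\paragraph{Removing the dependence on $W$.}
For edge connectivity, every useful link merges super-nodes. For vertex connectivity this fails: a useful link may only push one vertex into a cut. We charge such links to the $k$ vertices of the cut around a super-node, and we sum these charges over the tree of merges (Lemma~\ref{lem:count}).

\paragraph{Lower bounds.}
Both bounds reduce from INDEX. The first adapts the spider used for tree augmentation in~\cite{JKMV24}. We arrange for one link to repair three cuts, while each other link repairs only one. The second uses cliques joined by perfect matchings, a source of crossing vertex cuts that also appears in~\cite{LaN09,PY21}.

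\subsection{Related Work}
\paragraph{Approximation algorithms for $k$-VC-CAP.}
If every non-edge is a link of unit weight, the problem is solvable in polynomial time~\cite{Veg11}. For general weights, Nutov~\cite{Nut18} gave ratio $4$ for $n>3k$, and Belgi and Nutov~\cite{BN26} gave ratio $17/3$ for all $n$ and $k$, relative to the natural linear program. The streaming framework of~\cite{CJMV25} has ratio $O(\beta t)$, where $\beta$ is the integrality gap of that program. Together these give the third row of Table~\ref{tab:results}.

\paragraph{Structure of minimum vertex cuts.}
Uncrossing small sides is a standard tool; see, e.g.,~\cite{Jor95,Nut18}. The near-laminar structure of shredders was studied in~\cite{CT99,Jor99,LiN07}. Pettie and Yin~\cite{PY21} classified how two minimum vertex cuts can meet, and they used the least small side around each vertex in a data structure. The facts in Section~\ref{sec:prelim} are versions of results from this line of work, and we prove them in the form we need. Lemma~\ref{lem:chains} is related to the Picard--Queyranne order~\cite{PQ80} on the minimum cuts between two fixed vertices. In our lemma only one vertex is fixed.

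\paragraph{Other models.}
Korhonen and Thorup~\cite{KoT26} discard dominated links at a vertex in a parameterized algorithm for unit weights. The number of links they keep there grows with the size of the solution. Long, Mahabadi and Tarnawski~\cite{LMT26} study online augmentation for demand pairs, and they also treat cuts with many components separately.

\subsection{Organization}
Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:lb} the lower bounds. Section~\ref{sec:further} covers polynomial running time and the cost of storing $G$.

\section{Vertex Connectivity Augmentation in Link Arrival Streams}\label{sec:alg}
This section proves our main theorem.

\begin{theorem}\label{thm:main}
For all $k\ge1$, $n\ge k+2$ and $\eps\in(0,1]$, weighted $k$-VC-CAP has a deterministic one-pass $(3+\eps)$-approximation in the link arrival model that uses $O(\eps^{-1}nk\log\min(n,W))$ words. Each link is processed in polynomial time. After the pass, the algorithm finds an optimal solution among the stored links by exhaustive search.
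\end{theorem}

\subsection{Preliminaries}\label{sec:prelim}
\paragraph{Tight sets.}
For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Put $N[X]=X\cup N(X)$ and $X^*=V\setminus N[X]$. Neighborhoods always refer to $G$, and we call $X$ \emph{connected} if $G[X]$ is connected. Since $G$ is $k$-connected,
\begin{equation}\label{eq:expand}
|N[X]|\ge\min\{n,\,|X|+k\}\qquad\text{for all }X\ne\emptyset .
\end{equation}
A set $A$ is \emph{tight} if $A\neq\emptyset$, $A^*\ne\emptyset$ and $|N(A)|=k$. It is \emph{small} if $|A|\le(n-k)/2$. A link \emph{covers} a tight set $A$ if it joins $A$ to $A^*$. If $A$ is tight, then so is $A^*$, the same links cover both, and at least one of the two is small. Hence a set of links is feasible if and only if it covers every small tight set.

\begin{lemma}\label{lem:uncross}
Let $A$ and $B$ be small tight sets that meet. Then $A\cap B$ is a small tight set, $N[A\cap B]=N[A]\cap N[B]$, and $A^*\cap B^*\ne\emptyset$.
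\end{lemma}
\begin{proof}
We have $|A\cup B|\le n-k-1$. Applying~\eqref{eq:expand} to $A\cap B$ and $A\cup B$ gives
\begin{align*}
|A|+|B|+2k&\le|N[A\cap B]|+|N[A\cup B]|\\
&\le|N[A]\cap N[B]|+|N[A]\cup N[B]|=|A|+|B|+2k .
\end{align*}
So every inequality used is an equality. This gives the first two claims. It also gives $|N[A]\cup N[B]|=|A\cup B|+k<n$, which is the third.
\end{proof}

\paragraph{Closures and super-nodes.}
In the setting of Lemma~\ref{lem:uncross} we have $(A\cap B)^*=A^*\cup B^*$, so a link that covers $A\cap B$ covers $A$ or $B$. For a link set $F$ and a vertex $u$, we may therefore define $\cl_F(u)$ as the least small tight set that contains $u$ and is not covered by $F$. If there is no such set, put $\cl_F(u)=V$. The definition gives the following properties.
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item If $x\in\cl_F(u)$, then $\cl_F(x)\subseteq\cl_F(u)$.
\item If $F\subseteq F'$, then $\cl_F(u)\subseteq\cl_{F'}(u)$.
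\item We have $|N(\cl_F(u))|\le k$. If $uv\in F$, then $v\in N[\cl_F(u)]$.
\end{enumerate}
A \emph{super-node} of $F$ is a maximal set of vertices with the same closure. By (C1), two vertices share a super-node if and only if each lies in the closure of the other. So by (C2), super-nodes can only merge as $F$ grows.

\paragraph{Shredders and basic sets.}
A \emph{separator} is a set $S$ of $k$ vertices such that $G-S$ is disconnected. Its \emph{parts} are the vertex sets of the components of $G-S$. Every part $K$ has $N(K)=S$, and so is tight. At most one part is not small, and we call it \emph{big}. A separator with at least three parts is a \emph{shredder}. If a small tight set $X$ is disconnected, then $N(X)$ is a shredder and $X$ is a union of at least two of its small parts.

\begin{definition}
For a shredder $S$ that has a big part, let $J_S$ be the union of its small parts. A set is \emph{basic} if it is a connected small tight set or one of the sets $J_S$. Let $\cB$ be the family of basic sets. A shredder \emph{owns} a link if the link joins two different small parts of the shredder.
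\end{definition}
Note that $J_S$ is a small tight set and that $J_S^*$ is the big part of $S$.

\begin{lemma}\label{lem:shredder}
Let $K$ be a small part of a shredder $S$, and let $A$ be a basic set that meets $K$. Then either $A\subseteq K$, or $S$ has a big part and $J_S\subseteq A$.
\end{lemma}
\begin{proof}
Fix $u\in A\cap K$. Suppose first that $A$ is connected and $A\not\subseteq K$. Then $A$ meets $S$. By Lemma~\ref{lem:uncross} there is a vertex $v\in A^*\cap K^*$. Let $D$ be the part of $S$ that contains $v$, and take $k$ internally disjoint paths from $u$ to $v$. Each of $S$ and $N(A)$ has $k$ vertices and separates $u$ from $v$, so each consists of exactly one vertex from every path. In particular, every path starts in $K$, passes through one vertex of $S$, and then stays in $D$.

Let $Y$ be a part other than $K$ and $D$. It avoids the paths, so it avoids $N(A)$. It is connected and has a neighbor in $A\cap S$. Hence $Y\subseteq A$. At least one such $Y$ exists, so $S=N(Y)\subseteq N[A]$. On each path, the vertices after the one in $N(A)$ belong to $A^*$. So the vertex of $S$ comes no later than the vertex of $N(A)$. It follows that $K$ avoids $N(A)$, and therefore $K\subseteq A$. Thus $A$ contains $V\setminus(S\cup D)$ and also a vertex of $S$. As $A$ is small, $D$ is big and $J_S\subseteq A$.

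It remains to consider $A=J_{S'}$ with $S'\ne S$. Let $K'$ be the part of $S'$ that contains $u$. It is small, and $K'\neq K$ because their neighborhoods differ. If $K'\not\subseteq K$, the connected case gives $J_S\subseteq K'\subseteq A$. Otherwise $K\not\subseteq K'$, and the connected case applied to $S'$ gives $A=J_{S'}\subseteq K$.
\end{proof}

\begin{corollary}\label{cor:basic}
The following statements hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If two basic sets meet, their intersection is basic.
\item Each $J_S$ is comparable under inclusion with every basic set that it meets.
\item All shredders together have at most $2n$ small parts.
\item Each link has at most one owner.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The intersection $X$ is small and tight. If it is disconnected, it is a union of at least two small parts of the shredder $S=N(X)$. By Lemma~\ref{lem:shredder}, both basic sets then contain $J_S$, so $X=J_S$.

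(b) A basic set that meets $J_S$ meets a small part of $S$. Apply Lemma~\ref{lem:shredder}.

(c) Small parts are basic, so by Lemma~\ref{lem:shredder} the small parts of shredders form a laminar family. Such a family has at most $2n$ members, and a part $K$ determines its shredder $N(K)$.

(d) Suppose that $S\neq S'$ both own $uv$. Let $K\ne K'$ be their parts containing $u$, with $K'\not\subseteq K$, say. Then $v\in J_S\subseteq K'$ by Lemma~\ref{lem:shredder}, a contradiction.
\end{proof}

\subsection{Main Step: \texorpdfstring{$k$}{k} Arcs per Vertex Suffice}
Fix a vertex $r$, and let $\cB_r$ be the family of basic sets containing $r$. For $y\in V$, define
\[
\rho_r(y)=\text{the least }A\in\cB_r\cup\{V\}\text{ such that }y\in N[A].
\]
This set exists by Lemma~\ref{lem:uncross} and Corollary~\ref{cor:basic}(a). For $A\in\cB_r$ we have $y\in N[A]$ if and only if $\rho_r(y)\subseteq A$. Consequently,
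\begin{equation}\label{eq:dom}
A\in\cB_r,\quad y\in A^*,\quad \rho_r(y)\subseteq\rho_r(y')\qquad\Longrightarrow\qquad y'\in A^* .
\end{equation}
So, for covering $\cB_r$, a link from $r$ to $y'$ is at least as good as a link from $r$ to $y$.

\begin{lemma}\label{lem:chains}
For every $r\in V$, the family $\{\rho_r(y):y\in V\}$ is a union of $k$ chains under inclusion.
\end{lemma}
\begin{proof}
If $\cB_r$ is empty, the family is $\{V\}$. Otherwise let $M$ be the least member of $\cB_r$. Write $\rho=\rho_r$, and let $\iota(y)$ be the least member of $\cB_r\cup\{V\}$ that contains $y$. Then $\rho(y)\subseteq\iota(y)$. Put $\delta(B)=|\rho^{-1}(B)|-|\iota^{-1}(B)|$. For every $A\in\cB_r$,
\[
\sum_{B\in\cB_r,\ B\subseteq A}\delta(B)=|N[A]|-|A|=k .
\]
Hence $\delta(M)=k$, and by induction on $|A|$ we get $\delta(A)=0$ for all other $A\in\cB_r$.

Form a directed multigraph with node set $\cB_r\cup\{V\}$. It has one edge from $\rho(y)$ to $\iota(y)$ for each $y$ with $\rho(y)\ne\iota(y)$. Edges lead to strictly larger sets, so the multigraph is acyclic. The out-degree of $A\in\cB_r$ exceeds its in-degree by $\delta(A)$. So the edges decompose into $k$ paths from $M$ to $V$. The nodes of each path form a chain.

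Suppose that a value $A=\rho(y)$ lies on none of the paths. Then $A\notin\{M,V\}$ and no edge touches $A$. So $Z=\rho^{-1}(A)$ equals $\iota^{-1}(A)$. This is a nonempty subset of $A$, and it misses $r$ because $\iota(r)=M$. If some $z\in Z$ were adjacent in $G$ to some $x\in A\setminus Z$, we would have $\rho(z)\subseteq\iota(x)\subsetneq A$, which is false. Hence $A$ is disconnected, so it has the form $J_S$. By Corollary~\ref{cor:basic}(b), it is comparable with every member of $\cB_r\cup\{V\}$. We can therefore add all such values to the first chain.
\end{proof}

When $G$ is a cycle, the two chains are the two directions around it, as in~\cite{JKMV24}. The restriction to basic sets is needed. In a large star, the links from one leaf to the other leaves cover pairwise incomparable families of small tight sets.

\subsection{The Streaming Algorithm}
We now prove Theorem~\ref{thm:main} with ratio $3+3\eps$. Rescaling $\eps$ gives the stated ratio. If $\eps<1/n$, we can afford to store the lightest link between every two vertices, so assume $\eps\ge1/n$.

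A link of positive weight has \emph{class} $i\ge0$ if its weight lies in $[(1+\eps)^i,(1+\eps)^{i+1})$. For an integer $i$, let $L_{\le i}$ be the set of links seen so far that have weight zero or class at most $i$. Put
\[
p=\lceil\log_{1+\eps}(n^2/\eps)\rceil+1=O(\eps^{-1}\log n),\qquad M_i(u)=\cl_{L_{\le i-p}}(u).
\]
Thus class $i$ regards the links of $L_{\le i-p}$ as free. This is a sliding form of the even-odd bucketing of~\cite{JKMV24}.

A link $uv$ of class $i$ gives two \emph{arcs} of class $i$, namely $(u,v)$ and $(v,u)$. The arc $(u,v)$ \emph{starts} at $u$ and \emph{ends} at $v$. It is responsible for the family
\[
\cD_i(u,v)=\{A\in\cB:\ M_i(u)\subseteq A,\ v\in A^*\},
\]
and it is \emph{live} if this family is nonempty. An arc $(u',v')$ of class $i$ \emph{dominates} $(u,v)$ if $M_i(u')=M_i(u)$ and $\cD_i(u,v)\subseteq\cD_i(u',v')$. Domination is reflexive and transitive, and an arc that dominates a live arc is live. As the stream goes on, the sets $M_i(u)$ grow and equal ones stay equal. So domination persists, and an arc that is not live never becomes live.

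\paragraph{Algorithm description.}
Order the links by weight, breaking ties by arrival. We store three objects.
\begin{enumerate}[leftmargin=*]
\item \textbf{The certificate $Q$.} It consists of the links that come first, in this order, among the links covering some small tight set. So $Q\cap L_{\le i}$ covers the same small tight sets as $L_{\le i}$, and $Q$ determines every $M_i(u)$.
\item \textbf{Forests $T_S$.} For each shredder $S$, view the links that it owns as edges between its small parts. We store a minimum spanning forest $T_S$ of this multigraph.
\item \textbf{Arc sets $H_i$.} For each class $i$ we store a set $H_i$ of live arcs of class $i$, such that every live arc of class $i$ seen so far is dominated by an arc of $H_i$.
\end{enumerate}
Empty sets $T_S$ and $H_i$ take no space. When a link $e$ arrives, we update the objects as follows.
\begin{itemize}[leftmargin=*]
\item Add $e$ to $Q$. Then delete each link of $Q$ that is not first, within $Q$, among the links covering any small tight set. This is correct because the first link covering a set is either $e$ or the previous first link.
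\item If $e$ has an owner $S$, add $e$ to $T_S$. If this closes a cycle, delete a heaviest link of the cycle.
\item If $e$ has positive weight, add its two arcs to the arc set of its class. Then clean every nonempty $H_i$. First delete the arcs that are not live. Next, for each super-node $U$ of $L_{\le i-p}$, fix a vertex $r\in U$. While two stored arcs $(u,v)$ and $(u',v')$ of $H_i$ start in $U$ and satisfy $\rho_r(v)\subseteq\rho_r(v')$, delete $(u,v)$.
\end{itemize}
In the last step, every member of $\cD_i(u,v)$ contains $r$. So $(u',v')$ dominates $(u,v)$ by~\eqref{eq:dom}, and the property required of $H_i$ is preserved. By Lemma~\ref{lem:chains}, after the update at most $k$ arcs of $H_i$ start in any one super-node of $L_{\le i-p}$. These arcs have distinct ends.

\paragraph{Implementation.}
Each test above takes polynomial time and $O(n)$ words of workspace. We recompute closures and super-nodes whenever they are needed.
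\begin{itemize}[leftmargin=*]
\item To compute $\cl_F(u)$, consider each $v$ that is separated from $u$ by $k$ vertices in $G+F$. Augmenting paths find the least tight set $A$ not covered by $F$ with $u\in A$ and $v\in A^*$. If one of these sets is small, the smallest of them is $\cl_F(u)$. Otherwise $\cl_F(u)=V$.
\item Let $uv\in Q$, and let $F$ be the set of links that precede it in $Q$. The link stays if and only if $v\notin N[\cl_F(u)]$ or $u\notin N[\cl_F(v)]$.
\item For a small tight set $X$, or for $X=V$, let $h(X)$ be the least member of $\cB\cup\{V\}$ containing $X$. If $X$ is connected, $h(X)=X$. Otherwise, by Lemma~\ref{lem:shredder}, $h(X)=J_{N(X)}$ if $N(X)$ has a big part, and $h(X)=V$ if not. An arc $(u,v)$ of class $i$ is live if and only if $v\notin N[h(M_i(u))]$. Also $\rho_r(y)=h(\cl_{\{ry\}}(r))$ for $y\ne r$.
\item To find the owner of a link $uv\notin E$, take $k$ internally disjoint paths from $u$ to $v$ in $G$. The owner lies on these paths, and any third part of it is a component of the graph left by deleting them (as observed in~\cite{CT99}). So it suffices to test $N(Y)$ for each such component $Y$.
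\end{itemize}
The final exhaustive search needs $O(n)$ words and a constant number of bits per stored link.

\paragraph{Space complexity.}
The forests contain at most $2n$ links in total, by Corollary~\ref{cor:basic}(c). For $Q$ and the sets $H_i$ we use the following lemma.

\begin{lemma}\label{lem:count}
Let $F_1\subseteq\dots\subseteq F_m$ be sets of links, and let $B_1,\dots,B_m$ be sets of ordered pairs of vertices. Assume that for every $j$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item each $(u,v)\in B_j$ satisfies $v\notin N[\cl_{F_j}(u)]$, and $uv\in F_{j+1}$ if $j<m$;
\item at most $k$ pairs of $B_j$ start in any one super-node of $F_j$, and they have distinct ends.
\end{enumerate}
Then $\sum_j|B_j|\le17nk$.
\end{lemma}

For $Q$, let $F_j$ consist of its first $j-1$ links. The $j$th link covers a small tight set that $F_j$ does not cover. Let $B_j$ consist of this link, oriented out of that set. The lemma gives $|Q|\le17nk$.

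For the arcs, fix $s\in\{0,\dots,p-1\}$ and take $B_j=H_{s+(j-1)p}$ and $F_j=L_{\le s+(j-2)p}$. Condition (i) holds because the stored arcs are live, and (ii) was checked above. Summing over $s$ gives $\sum_i|H_i|\le17nkp$. Moreover, $|H_i|\le nk$ for each $i$, and there are $O(\eps^{-1}\log W)$ classes. The space is therefore $O(\eps^{-1}nk\log\min(n,W))$ words.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We refer to the indices as times and to the pairs as arcs. Write $C_j=\cl_{F_j}$ for $j\le m$, and put $C_{m+1}(u)=V$ for all $u$. By (i) and (C3),
\begin{equation}\label{eq:later}
(u,v)\in B_j,\quad t>j\qquad\Longrightarrow\qquad v\in N[C_t(u)]\ \text{ and }\ u\in N[C_t(v)].
\end{equation}
In particular, no arc belongs to two of the sets $B_j$. The super-nodes at times $1,\dots,m+1$ form a laminar family $\cU$ with at most $2n$ members, which we view as a tree with root $V$. Each $U\in\cU$ is a super-node during an interval of times. Let $\ell(U)$ be the last time in this interval.

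For $a=(u,v)\in B_j$, let $\sigma(a)$ be the last time $t$ with $v\notin C_t(u)$. Then $j\le\sigma(a)\le m$. We note that
\begin{equation}\label{eq:2k}
\text{for fixed $u$ and $t$, at most $2k$ arcs $a$ start at $u$ and have $\sigma(a)=t$.}
\end{equation}
Indeed, at most $k$ of them lie in $B_t$, and by~\eqref{eq:later} the earlier ones end in $N(C_t(u))$.

Let $U_a$ be the super-node of $u$ at time $j$, and let $Y_a$ be the super-node of $v$ at time $\sigma(a)$. We count the arcs in three cases.

\medskip\noindent\textbf{Case 1: $\sigma(a)\ge\ell(U_a)$.}
Fix $U\in\cU$ and consider such arcs with $U_a=U$. Their ends are distinct. For arcs of the same time this is (ii). For arcs of different times it follows from (i) and~\eqref{eq:later}, since all vertices of $U$ have the same closure at the later time. At most $k$ of these arcs have time $\ell(U)$. By~\eqref{eq:later}, the others end in $N(C_{\ell(U)}(u))$, a set of at most $k$ vertices that is the same for all $u\in U$. So Case~1 has at most $2k\cdot2n=4nk$ arcs.

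\medskip
For the other two cases, define for each $Y\in\cU\setminus\{V\}$ the set
\[
Z(Y)=N(C_{\ell(Y)}(y))\cup N(C_{\ell(Y)+1}(y)),\qquad\text{where }y\in Y\text{ is arbitrary},
\]
and put $Z(V)=\emptyset$. Then $|Z(Y)|\le2k$. We claim that if $a=(u,v)$ has $\sigma=\sigma(a)<\ell(U_a)$, then
\begin{equation}\label{eq:trap}
u\in Y\cup Z(Y)\qquad\text{for every }Y\in\cU\text{ with }Y\supseteq Y_a .
\end{equation}
Consider a time $t>\sigma$. We have $v\in C_t(u)$, and $u\in N[C_t(v)]$ by~\eqref{eq:later}. So either $u$ and $v$ share a super-node at time $t$, or $u\in N(C_t(v))$. Now $\ell(Y)\ge\sigma$. If $\ell(Y)>\sigma$, taking $t=\ell(Y)$ proves~\eqref{eq:trap}. If $\ell(Y)=\sigma$, take $t=\sigma+1$. At this time the super-node of $u$ is still $U_a$, and $v\notin U_a$ by (i). Hence $u\in N(C_{\sigma+1}(v))\subseteq Z(Y)$, as claimed.

\medskip\noindent\textbf{Case 2: $\sigma(a)<\ell(U_a)$ and $|Y_a|\le k$.}
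Apply~\eqref{eq:trap} to the largest $Y\in\cU$ that contains $v$ and has at most $k$ vertices. This set depends only on $v$, so each $v$ allows at most $3k$ choices of $u$. Case~2 has at most $3nk$ arcs.

\medskip\noindent\textbf{Case 3: $\sigma(a)<\ell(U_a)$ and $|Y_a|>k$.}
The members of $\cU$ with more than $k$ vertices form a rooted subtree. Its leaves are disjoint sets, so there are fewer than $n/k$ of them. Partition the subtree into vertical paths by joining each node that has exactly one child in the subtree to that child. The lowest node of a path is a leaf or a branching node, so there are fewer than $2n/k$ paths.

Let $Y^-_\pi$ and $Y^+_\pi$ be the lowest and highest nodes of a path $\pi$. If $x\in Y^+_\pi\setminus Y^-_\pi$, then the lowest node of the subtree containing $x$ lies on $\pi$. So the sets $Y^+_\pi\setminus Y^-_\pi$ are pairwise disjoint. Assign $a=(u,v)$ to the pair $(u,\pi)$, where $\pi$ is the path containing $Y_a$. We have $u\notin Y_a$ because $v\notin C_{\sigma(a)}(u)$. So~\eqref{eq:trap} gives
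\[
u\in(Y^+_\pi\setminus Y^-_\pi)\cup Z(Y^+_\pi).
\]
Hence at most $n+2k\cdot2n/k=5n$ pairs $(u,\pi)$ are used.

Suppose that $a=(u,v)$ and $a'=(u,v')$ are assigned to the same pair and $\sigma(a)<t=\sigma(a')$. The sets $Y_a$ and $Y_{a'}$ meet, and $Y_{a'}$ is a super-node at the later time, so $Y_a\subseteq Y_{a'}$. Thus $v'\in C_t(v)$. Also $v\in C_t(u)$, so (C1) gives $v'\in C_t(u)$. This contradicts $t=\sigma(a')$. So all arcs assigned to one pair have the same value of $\sigma$, and by~\eqref{eq:2k} there are at most $2k$ of them. Case~3 has at most $10nk$ arcs.

The three cases add up to $17nk$.
\end{proof}

\paragraph{Approximation factor.}
Consider the end of the stream, and let $\opt$ be an optimal solution. We construct a solution from stored links. If $w(\opt)=0$, the links of weight zero in $Q$ are feasible. Otherwise let $i^*$ be the largest class of a link in $\opt$, and put
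\[
F_{\rm free}=Q\cap L_{\le i^*-p}.
\]
The set $Q$ has no parallel links, so $|Q|\le n^2$. Therefore
\[
w(F_{\rm free})\le n^2(1+\eps)^{i^*-p+1}\le\eps(1+\eps)^{i^*}\le\eps\,w(\opt).
\]
For each live arc of each link of $\opt$, choose a stored arc that dominates it. Let $F_{\rm arc}$ be the set of links underlying the chosen arcs. Then $w(F_{\rm arc})\le2(1+\eps)w(\opt)$. Put $F=F_{\rm free}\cup F_{\rm arc}$.

\begin{lemma}\label{lem:replace}
Let $A$ be a small tight set contained in a basic set $B$. If a link of $\opt$ joins $A$ to $B^*$, then $F$ covers $A$.
\end{lemma}
\begin{proof}
Let the link be $uv$, with $u\in A$ and $v\in B^*\subseteq A^*$. Assume that $F_{\rm free}$ does not cover $A$. Then $L_{\le i^*-p}$ does not cover $A$ either. So $uv$ has positive weight, and its class $i\le i^*$ satisfies $M_i(u)\subseteq A$. Hence $B\in\cD_i(u,v)$, and $(u,v)$ is live. The arc $(u',v')$ chosen for it has $u'\in M_i(u)\subseteq A$ and $v'\in B^*\subseteq A^*$. Its link covers $A$.
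\end{proof}

Taking $A=B$ shows that $F$ covers every basic set. A separator $S$ with exactly two parts has a small part, which is basic. So $(G+F)-S$ is connected for every such $S$.

Now let $S$ be a shredder, and let $O_S$ be the set of links of $\opt$ that it owns. We claim that $F\cup O_S$ connects all parts of $S$, using only links that avoid $S$. If $S$ has no big part, then every link of $\opt$ between two parts is in $O_S$, and the claim holds. Suppose that $S$ has a big part and the claim fails. Let $A$ be the union of the parts that $F\cup O_S$ does not connect to the big part. Then $A\subseteq J_S$ is a small tight set not covered by $F\cup O_S$. Some link of $\opt$ covers $A$. This link is not in $O_S$, so it joins $A$ to the big part $J_S^*$. Lemma~\ref{lem:replace} with $B=J_S$ shows that $F$ covers $A$, a contradiction.

Consider the multigraph on the parts of $S$ whose edges are the links of $F$ between different parts, with weight zero, and the links owned by $S$, with their own weights. By the claim, it has a spanning tree of weight at most $w(O_S)$. Every owned link outside $T_S$ closes a cycle with links of $T_S$ that are no heavier. So Kruskal's algorithm, with ties broken in favor of $F\cup T_S$, finds a minimum spanning tree inside $F\cup T_S$. Hence there is a set $T'_S\subseteq T_S$ with $w(T'_S)\le w(O_S)$ such that $F\cup T'_S$ connects the parts of $S$.

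Let $\sol=F\cup\bigcup_S T'_S$. No separator of $G$ disconnects $G+\sol$, so $\sol$ is feasible. The sets $O_S$ are disjoint by Corollary~\ref{cor:basic}(d), and therefore
\[
w(\sol)\le\bigl(\eps+2(1+\eps)+1\bigr)\,w(\opt)=(3+3\eps)\,w(\opt).
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
If all weights are $0$ or $1$, there is a single class, $w(F_{\rm free})=0$ and $w(F_{\rm arc})\le2w(\opt)$. The algorithm then has ratio $3$ and stores $O(nk)$ links. Both lower bounds below use only these weights.
\end{remark}

\section{Lower Bounds in Link Arrival Streams}\label{sec:lb}
In the INDEX problem, Alice holds $b$ bits and sends one message to Bob, who must output the bit at a position known only to him. Success probability $2/3$ requires a message of $\Omega(b)$ bits~\cite{KNR99}. In both reductions, $G$ is fixed in advance. Alice runs the streaming algorithm on her links and sends its memory to Bob, who appends his links. The bounds hold for randomized algorithms with success probability $2/3$, even if they only estimate the optimal weight.

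\subsection{Lower Bound on the Approximation Factor}
\begin{theorem}\label{thm:lb-ratio}
For $1\le k\le n-4$, every one-pass algorithm for $k$-VC-CAP in the link arrival model with ratio less than $3$ uses $\Omega((n-k)^2)$ bits.
\end{theorem}
\begin{proof}
Let $m=\lfloor(n-k)/4\rfloor$, and let $P$ and $P'$ be disjoint index sets of size $m$. Build a tree $T$ with a center $c$ and a \emph{leg} $\{a_s,x_s\}$ for each $s\in P\cup P'$, with edges $ca_s$ and $a_sx_s$. Attach up to three extra leaves to $c$, so that $T$ has $n-k+1$ vertices. Obtain $G$ by adding $k-1$ vertices adjacent to all other vertices. Then $G$ is $k$-connected. For a set $F$ of links on $V(T)$, the graph $G+F$ is $(k+1)$-connected if and only if $T+F$ is $2$-connected.

Alice has one bit for each $(s,s')\in P\times P'$. If it is $1$, she inserts the link $x_sx_{s'}$ with weight $1$. Bob has a position $(i,j)\in P\times P'$. He inserts the following links with weight $0$:
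\begin{itemize}[itemsep=0pt]
\item $cx_s$ for every $s\notin\{i,j\}$;
\item $a_ia_s$ for every $s\in P'\setminus\{j\}$, and a link from $a_i$ to each extra leaf;
\item $a_ja_s$ for every $s\in P\setminus\{i\}$.
\end{itemize}
He also inserts $cx_i$, $cx_j$ and $a_ia_j$ with weight $1$.

Once the links of weight $0$ are added to $T$, exactly three cut vertices remain, and each leaves two components. The vertex $a_i$ cuts off $x_i$, and $a_j$ cuts off $x_j$. The vertex $c$ has the legs of $\{j\}\cup(P\setminus\{i\})$ on one side. Its other side consists of the legs of $\{i\}\cup(P'\setminus\{j\})$ and the extra leaves.

The link $x_ix_j$ repairs all three cuts. Every other link of weight $1$ repairs exactly one. Indeed, a link of Alice with just one end in $\{x_i,x_j\}$ has both ends on the same side of $c$, and a link of Alice with no end there repairs only the cut at $c$. Bob's three links repair one cut each, and together they repair all three. So the optimum is $1$ if the bit at $(i,j)$ is $1$, and it is $3$ otherwise. An algorithm with ratio less than $3$ therefore solves INDEX on $m^2$ bits.
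\end{proof}

\subsection{Lower Bound in Terms of the Connectivity}
\begin{theorem}\label{thm:lb-space}
For $1\le k\le n/4$, every one-pass algorithm for $k$-VC-CAP in the link arrival model with a finite ratio uses $\Omega(nk)$ bits.
\end{theorem}
\begin{proof}
Let $m=\lfloor(n-2k-1)/k\rfloor=\Omega(n/k)$. The graph $G$ has $m$ disjoint cliques $A_g=\{a_{g,1},\dots,a_{g,k}\}$. The remaining vertices form a clique $\{b_1,\dots,b_k\}\cup Z$, where $|Z|\ge k+1$. We call it the \emph{hub}. The only other edges are $a_{g,l}b_l$ for all $g$ and $l$. Deleting fewer than $k$ vertices leaves an edge from each $A_g$ to the hub, so $G$ is $k$-connected. Fix distinct vertices $z,z'\in Z$. We will make the optimum $0$ if Bob's bit is $1$, and $1$ otherwise. Any finite ratio distinguishes these cases.

If $k=1$, Alice encodes bit $g$ by the presence of the link $a_{g,1}z'$ of weight $0$. Bob, with position $g$, inserts $a_{g',1}z$ with weight $0$ for all $g'\ne g$, and $a_{g,1}z$ with weight $1$. A link set is feasible if and only if it touches every leaf, so the optimum is as required. This gives $\Omega(n)$ bits.

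Let $k\ge2$ and $q=\lfloor k/2\rfloor$. Alice has one bit for each triple $(g,i,j)$ with $1\le i\le q<j\le k$, which is $\Omega(nk)$ bits. If the bit is $1$, she inserts $a_{g,i}b_j$ with weight $0$. Bob, with position $(g,i,j)$, puts
\[
I=\{i\}\cup\bigl(\{q+1,\dots,k\}\setminus\{j\}\bigr),\qquad A=\{a_{g,l}:l\in I\}.
\]
With weight $0$, he links every vertex of $(\bigcup_{g'}A_{g'})\setminus A$ to all of $Z$, and every vertex of $A\setminus\{a_{g,i}\}$ to $b_i$. He also inserts $a_{g,i}z$ with weight $1$.

The set $A$ is tight, with $N(A)=(A_g\setminus A)\cup\{b_l:l\in I\}$. The only possible link of weight $0$ that covers it is $a_{g,i}b_j$. So the optimum is at least $1$ if the bit is $0$.

It remains to show that Bob's links of weight $0$ are feasible together with either one of $a_{g,i}b_j$ and $a_{g,i}z$. Delete a set $S$ of $k$ vertices. Some vertex of $Z$ survives, so every surviving vertex outside $A$ is connected to the rest of the hub. Suppose that the clique $K=A_g\setminus S$ is nonempty and is not connected to it. Then $K\subseteq A$ and $N(K)\subseteq S$. Since $|N(K)|=k$, we have $S=N(K)$. If $a_{g,i}\notin K$, then $b_i$ survives and is linked to $K$. If $a_{g,i}\in K$, then both $b_j$ and $z$ survive, and the additional link joins $K$ to one of them. Both cases give a contradiction.
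\end{proof}

\section{Further Consequences}\label{sec:further}
The only step of our algorithm that takes more than polynomial time is the final search. It can be replaced by an offline approximation algorithm. We use the following two results: weighted $k$-VC-CAP has a polynomial-time $4$-approximation when $n>3k$~\cite{Nut18}, and a polynomial-time $17/3$-approximation for all $n$ and $k$~\cite[Theorem~1]{BN26}.

\begin{corollary}
For all $n$ and $k$, weighted $k$-VC-CAP has a polynomial-time one-pass $(12+\eps)$-approximation in the link arrival model that uses $O(\eps^{-1}nk\log n)$ words during the pass. The computation after the pass may use polynomial workspace.
\end{corollary}
\begin{proof}
If $n>3k$, run the algorithm of Theorem~\ref{thm:main} with $\eps/4$, and apply the $4$-approximation to the stored links. If $n\le3k$, store the lightest link between every two vertices, which takes $O(nk)$ words, and apply the $17/3$-approximation.
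\end{proof}

We do not know whether ratio $3+\eps$ can be reached in polynomial time for all $k$. This would improve on the best known offline ratio.

\begin{remark}\label{rem:G}
Theorem~\ref{thm:main} remains true if the edges of $G$ are streamed before the links and their storage is charged. Keep an edge only if its ends can be separated by at most $k$ vertices in the graph $G'$ of edges kept so far. At the end, $G'-S$ and $G-S$ have the same components whenever $|S|\le k$, so the two graphs have the same feasible link sets. The graph $G'$ has no $(k+2)$-connected subgraph, since the last edge of such a subgraph would have been rejected. By Mader's theorem~\cite{Mad72}, every graph of average degree at least $4c$ has a $c$-connected subgraph. Hence $G'$ has $O(nk)$ edges.
\end{remark}

\end{document}
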